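\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{One-dependent coloring from ascents and descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\hat}{\widehat}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\begin{document}

\begin{abstract}
Holroyd proved that the $1$-dependent $4$-coloring of Holroyd and Liggett is
a finitary factor of an i.i.d.\ process, with a power-law bound on the coding
radius. We give a short, self-contained proof using a new explicit factor.
Two colors alternate along the increasing runs of an i.i.d.\ sequence, the
other two alternate along the decreasing runs, and fair coins decide the
phases. The coding radius exceeds $t$ with probability less than $2/t$.
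\end{abstract}

\maketitle

\section{Introduction}

A \df{$q$-coloring} of $\Z$ is a random sequence $X=(X_i)_{i\in\Z}$ with
entries in $[q]:=\{1,\ldots,q\}$ in which consecutive entries differ almost
surely. It is \df{$k$-dependent} if its restrictions to any two sets at
distance greater than $k$ are independent. It is a \df{factor} of an i.i.d.\
process $Y$ if it has the law of $F(Y)$ for a measurable map $F$ commuting
with the shift. The \df{coding radius} $T$ is the least $t$ such that no
change to $Y$ outside $[-t,t]$ alters $F(Y)_0$, and the factor is
\df{finitary} if $T<\infty$ almost surely.

We give a new proof of the following theorem.

\begin{thm}\label{main}
Some finitary factor of an i.i.d.\ process is a $1$-dependent $4$-coloring of
$\Z$ and has coding radius $T$ satisfying
$$\P(T>t)<2/t,\qquad t\geq 1.$$
\end{thm}

With a bound $c\,t^{-\alpha}$ for some $c,\alpha>0$, this is the main result
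of Holroyd \cite{h}. The coloring, there and here, is the one discovered by
Holroyd and Liggett \cite{hl}.

There are two earlier routes to such a bound, and both take the
$1$-dependence from \cite{hl}. In \cite{h}, each color is defined in terms of
two other colors. The resulting infinite regress is stopped at rare lucky
sites, which gives $\alpha\approx 3\times10^{-8}$. The law is then identified
by an asymptotic comparison of two differently weighted insertion processes.
Spinka \cite{s} later proved that all finitely dependent invariant processes
on transitive amenable graphs are finitary factors of i.i.d.\ processes, and
obtained the bound $8/t$ for $1$-dependent processes on $\Z$. The exponent in
Theorem~\ref{main} is therefore due to him. His factor builds an infinite
hierarchy of random cells and samples each cell from the conditional law of
the process given the smaller cells inside it. Even on $\Z$, where the cells
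are easy to produce, running it requires the cylinder probabilities of
arbitrarily long words.

The proof below has no regress, no comparison of weights and no conditional
sampling. The factor only compares numbers and reads one coin per site. Its
coding radius is bounded by the wait for a single new record. It has exactly
the right law on every finite interval, because two sets both have $2(n+1)$
elements. We also prove the $1$-dependence, so no outside result is needed.

Our starting point is the fact \cite[Theorem~4(iii)]{hl} that the sites with
colors $1$ and $2$ are distributed as the descents (equivalently, the
ascents) of an i.i.d.\ uniform sequence. Holroyd, Hutchcroft and Levy
\cite{cycle} reproved this by matching the transition rules of two insertion
chains on binary words. We extend a matching of that kind to all four colors.
The new ingredient is that an insertion may recolor a whole monotone run.
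Adding sites in the order of i.i.d.\ labels and bounding the coding radius by
records are ideas from \cite{h}.

\subsection*{Extensions and applications}
In our construction $X_i\in\{1,2\}$ exactly when $U_i<U_{i+1}$, where the
$U_i$ are i.i.d.\ uniform, so the fact just quoted comes for free. The
$O(1/t)$ bound passes to every finite-range function of $X$, for instance the
$3$-dependent $3$-coloring described in \cite{hl}. With five or more colors,
$1$-dependence is compatible with exponential tails \cite{mallows}. With four
colors the mean coding radius is conjectured to be necessarily infinite
\cite{h,mallows}; we do not address that conjecture.

\subsection*{Outline of proof}
Section~\ref{construction} gives a rule for coloring the edges of a finite
interval. In Section~\ref{radius} we check that the color of an edge stops
depending on the interval once the interval reaches a suitable lower site. In
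Section~\ref{insertion} we show that each step of the rule inserts one letter,
uniformly among the ways that keep the coloring proper, and we deduce a
product formula. Section~\ref{final} combines these facts.

\section{The construction}\label{construction}

Give each site $i\in\Z$ a \df{height} $U_i$, uniform on $[0,1]$, and a
\df{coin} $C_i$, uniform on $\{1,2\}$, all independently. Almost surely the
heights are distinct. We will color edges, and $X_i$ will be the color of
$\{i,i+1\}$. Intervals of sites are always intervals of integers.

The \df{edges} of a finite set of sites are its pairs of consecutive
elements. An edge is an \df{ascent} if its right endpoint is the higher one,
and a \df{descent} otherwise. A \df{run} is a maximal string of consecutive
ascents or of consecutive descents. Ascents will always have color $1$ or $2$,
and descents color $3$ or $4$.

To color a finite interval, start with its lowest site and add the others in
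increasing order of height. When a site $k$ is added, its \df{neighbors} are
the nearest sites already present on each side. Update the colors as follows.
\begin{enumerate}
\item[(i)] If $k$ has two neighbors, it splits an edge in two. The part
joining $k$ to its lower neighbor keeps the old color, and the part joining
$k$ to its higher neighbor is called \df{new}. If $k$ has only one neighbor,
the edge joining them is new.
\item[(ii)] Give the new edge color $C_k$ if it is an ascent, and $C_k+2$ if
it is a descent. Recolor the rest of its run so that the two permitted colors
alternate.
\end{enumerate}
The part that keeps its color in (i) has the same type, ascent or descent, as
the edge that was split. Since $k$ is the highest site present, it is the top
end of the run in (ii).

For example, if the heights are $(.1,.4,.2,.3,.5)$ and the coins are
$(1,2,1,1,1)$, the steps are as follows.
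$$
\begin{array}{ccccc|c|l}
\multicolumn{5}{c|}{\text{heights present}}&\text{coin}&\text{edge colors}\\
\hline
.1&  &.2&  &  &1&1\\
.1&  &.2&.3&  &1&2\;1\\
.1&.4&.2&.3&  &2&2\;4\;1\\
.1&.4&.2&.3&.5&1&2\;4\;2\;1
\end{array}
$$

To pass to $\Z$, let $L(i)$ and $R(i)$ be the nearest sites to the left and
right of $i$ that are lower than $i$. These exist almost surely. Put
$$J_i:=\begin{cases}
[\,i,\,R(i)\,]&\text{if }U_i<U_{i+1},\\
[\,L(i+1),\,i+1\,]&\text{if }U_i>U_{i+1},
\end{cases}$$
and let $X_i$ be the color of $\{i,i+1\}$ in the coloring of $J_i$. (On the
null event that $J_i$ is undefined or contains a tie, put $X_i=1$.) This
defines $X$ as a factor of $((U_i,C_i))_{i\in\Z}$.

\begin{prop}\label{finitary}
The coding radius of $X$ satisfies $\P(T>t)<2/t$ for $t\geq1$. Almost surely,
for each $i$, the edge $\{i,i+1\}$ receives color $X_i$ in the coloring of
every finite interval containing $J_i$.
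\end{prop}

\section{Coding radius bound}\label{radius}

\begin{proof}[Proof of Proposition~\ref{finitary}]
Changing heights and coins outside $J_0$ alters neither $J_0$ nor $X_0$. Let
$n=\lfloor t\rfloor$. If $J_0\not\subseteq[-n,n]$, then either $0$ is the
lowest site of $[0,n]$ or $1$ is the lowest site of $[-n,1]$. Hence
$$\P(T>t)\leq\frac1{n+1}+\frac1{n+2}<\frac2t.$$

For the second claim we may assume $U_i<U_{i+1}$, since the other case is the
mirror image. Write $r=R(i)$, and color any finite interval $I\supseteq[i,r]$.
Both $i$ and $r$ are added before any site of $(i,r)$. We follow the edge $e$
whose left endpoint is $i$, which ends up as $\{i,i+1\}$.

The first site added in $(i,r)$ has neighbors $i$ and $r$, of which $i$ is
the higher. So at that step $e$ is new, and its color is given by the coin of
that site. From then on $e$ is an ascent, and it keeps its color whenever it is
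split. It can be recolored only by a site $k$ added at the top of its run.
This run climbs to the right from $i$ and so cannot reach $r$; thus
$k\in(i,r)$.

A site $k\in(i,r)$ recolors $e$ exactly when its higher neighbor is the left
one and the sites then present in $[i,k]$ have increasing heights. The color
it assigns is determined by $C_k$ and the number of those sites. Both
neighbors of $k$ lie in $[i,r]$, so none of this depends on $I$.
\end{proof}

\section{The insertion process}\label{insertion}

For a word $w\in[4]^n$, let $P(w)$ be the probability that coloring an
interval of $n+1$ sites produces $w$, read from left to right. In particular
$P(\emptyset)=1$. Call $w$ \df{proper} if adjacent letters differ, and write
$\hat w_i$ for $w$ with its $i$th letter removed. The key step is that $P$
obeys the recurrence that defines the coloring in \cite{hl}.

\begin{prop}\label{recur}
If $w$ is not proper then $P(w)=0$. If $w$ is proper and has length $n\geq1$,
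then
\begin{equation}\label{rec}
2(n+1)\,P(w)=\sum_{i=1}^n P(\hat w_i).
\end{equation}
\end{prop}

\begin{proof}
Consider the last step in coloring $n+1$ sites, where $n\geq1$. Condition on
the relative order of the heights, and on the coins, of the $n$ lowest sites,
listed from left to right. This determines the word $x\in[4]^{n-1}$ present
before the last step. It has law $P$, so by induction on $n$ it is proper.
The position and coin of the highest site are still uniform over $2(n+1)$
possibilities. We make three observations.

\smallskip
(a) \emph{Each possibility gives a proper word obtained by inserting one
letter into $x$.} The only change is in the run of the new edge. There, an
alternating string of some length $\ell\geq0$ is replaced by an alternating
string of length $\ell+1$ in the same pair of colors. Whatever the coin, this
amounts to adding a letter at one end of the old string. The letters on either
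side of the run belong to the other pair, so the word remains proper.

\smallskip
(b) \emph{Different possibilities give different words.} For a given position,
the two coins give different colors to the new edge. Now compare two positions
$p<p'$. The heights in $[p,p']$ are ordered as
$$(\infty,h_1,\ldots,h_d)\qquad\text{and}\qquad(h_1,\ldots,h_d,\infty)$$
respectively, where $d=p'-p$ and $\infty$ marks the highest site. The second
list has one more ascent than the first, so the second word has one more
letter from $\{1,2\}$ in this stretch.

\smallskip
(c) \emph{There are exactly $2(n+1)$ ways to insert a letter into $x$ and keep
it proper.} There are three at each end and two in each of the $n-2$ interior
gaps, or four in all if $n=1$.

\smallskip
Thus the possibilities correspond one-to-one to the insertions in (c), and
the last step performs a uniformly random one of them. A proper word $w$
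results precisely when, for some $i$, we have $x=\hat w_i$ and the letter
$w_i$ is inserted at position $i$. Summing over $i$ gives \eqref{rec}.
\end{proof}

The next identity is due to Holroyd and Liggett \cite{hl}. We prove it by
their induction, shortened with the signed form of the recurrence used by
Holroyd, Hutchcroft and Levy \cite{cycle,mallows}.

\begin{lemma}\label{product}
For all words $x$ and $y$, possibly empty,
$$\sum_{a\in[4]}P(xay)=P(x)P(y).$$
\end{lemma}

\begin{proof}
For $w\in[4]^n$, let $s_i(w)=-1$ if $i<n$ and $w_i=w_{i+1}$, and let
$s_i(w)=1$ otherwise. Then every word satisfies
\begin{equation}\label{signed}
\sum_{i=1}^n s_i(w)P(\hat w_i)=2\bigl(n+1-\ind[n=0]\bigr)P(w).
\end{equation}
This is trivial for the empty word, and is \eqref{rec} for other proper
words. If $w$ is not proper, take the last $j$ with $w_j=w_{j+1}$. The terms
$j$ and $j+1$ cancel, and every other $\hat w_i$ is improper, so both sides
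vanish.

Let $x$ and $y$ have lengths $m$ and $n$, put $Q(x,y):=\sum_aP(xay)$, and
induct on $m+n$. Apply \eqref{signed} to $xay$ and sum over $a$:
\begin{align*}
2(m+n+2)\,Q(x,y)={}&\sum_{i=1}^m s_i(x)\,Q(\hat x_i,y)
 +\sum_{j=1}^n s_j(y)\,Q(x,\hat y_j)\\
&+\bigl(4-2\cdot\ind[m>0]-2\cdot\ind[n>0]\bigr)P(xy).
\end{align*}
Here the $4$ comes from deleting $a$. The two corrections come from $a=x_m$
and from $a=y_1$, each of which reverses the sign of one term equal to
$P(xy)$.

By the inductive hypothesis and \eqref{signed}, the two sums equal $P(x)P(y)$
times $2(m+1-\ind[m=0])$ and $2(n+1-\ind[n=0])$ respectively. (When $m=n=0$
both sums are empty and no hypothesis is needed.) The last term equals
$2(\ind[m=0]+\ind[n=0])P(x)P(y)$. The total is $2(m+n+2)P(x)P(y)$, as
required.
\end{proof}

\section{Proof of main result}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{finitary}, $X$ is a finitary factor of an i.i.d.\ process
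with the stated tail bound.

Fix a finite string of consecutive edges of $\Z$. Lemma~\ref{product} with
$x$ or $y$ empty says that $P$ is preserved by summing out a first or last
letter. So the colors of our string have law $P$ in the coloring of any
interval $[-N,N]$ containing it. By Proposition~\ref{finitary}, almost surely
these colors agree with $X$ for all large $N$. Hence
$$\P\bigl(X_{i+1}\cdots X_{i+n}=w\bigr)=P(w),\qquad i\in\Z,\ w\in[4]^n.$$
In particular $X$ is a $4$-coloring, by Proposition~\ref{recur}.

Lemma~\ref{product} now says that $(X_i)_{i<k}$ and $(X_i)_{i>k}$ are
independent for every $k$. Let $A,B\subset\Z$ be finite sets at distance
greater than $1$. Splitting off the maximal intervals of $A\cup B$ one at a
time from the left shows that the restrictions of $X$ to them are mutually
independent. Each of these intervals lies wholly in $A$ or wholly in $B$, so
$(X_i)_{i\in A}$ and $(X_i)_{i\in B}$ are independent. The same follows for
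infinite $A$ and $B$ by considering finite subsets. Thus $X$ is $1$-dependent.
\end{proof}

\end{document}
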